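\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Sv}{\mathbb S}
\newcommand{\Dv}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}

\title{Relative Energy and the Baer--Nunziato Limit for\\ Compressible Multi-Phase Flows in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finely mixed immiscible compressible viscous fluids on the three-dimensional torus. Each phase has its own bulk viscosity and its own, possibly non-monotone, pressure function. For a common shear viscosity, we prove that every finite energy weak solution follows the one-velocity Baer--Nunziato model for as long as that model has a smooth solution. The microstructure is arbitrary. For well-prepared data, the error is linear in the $H^{-1}$ distance between the initial phase indicators and the volume fractions. We also construct microscopic solutions on the whole life span of the limit. Finally, we show that a common shear viscosity is necessary: without it, the macroscopic initial data do not determine the limit.
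\end{abstract}

\noindent\textbf{Keywords:} compressible multi-phase flow; Baer--Nunziato model; homogenization; relative energy; non-monotone pressure.

\smallskip
\noindent\textbf{Mathematics Subject Classification 2020:} 35Q30, 35B27, 76N06, 76T17.

\section{Introduction}

A mixture of immiscible compressible fluids can be described on two scales. On the fine scale one resolves every interface. On the coarse scale one keeps only the volume fraction and the density of each phase, as in the model of Baer and Nunziato \cite{BN}. This paper derives the second description from the first.

Let $\Omega=\mathbb R^3/\mathbb Z^3$ be filled by $N$ phases with indicator functions $\chi_1,\dots,\chi_N$. For a family $(f_i)$ we write $f_\chi:=\sum_i\chi_if_i$. The indicators, the density $\rho$ and the velocity $u$ obey
\begin{equation}\label{micro}
\begin{gathered}
\partial_t\chi_i+u\cdot\nabla\chi_i=0,\qquad \partial_t\rho+\dv(\rho u)=0,\\
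\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p_\chi(\rho)=\dv\Sv_\chi(\nabla u).
\end{gathered}
\end{equation}
Here $p_i$ is the pressure function of phase $i$, and
\[
\Sv_i(A):=2\mu_i\Dv(A)+\lambda_i\operatorname{Tr}(A)\,\mathrm{Id},\qquad
\Dv(A):=\tfrac12(A+A^T)-\tfrac13\operatorname{Tr}(A)\,\mathrm{Id},
\]
with shear viscosities $\mu_i>0$ and bulk viscosities $\lambda_i\ge0$. The velocity and the normal stress are thus continuous across the interfaces.

For the coarse description we fix $\mu>0$ and put $\nu_i:=\frac43\mu+\lambda_i$. The volume fractions $\alpha_i\geq 0$, $\sum_i\alpha_i=1$, the phase densities $r_i>0$ and the velocity $U$ obey
\begin{equation}\label{macro}
\begin{gathered}
\partial_t\alpha_i+\dv(\alpha_iU)=\alpha_i\Theta_i,\qquad
\partial_tr_i+U\cdot\nabla r_i=-r_i\Theta_i,\\
r(\partial_tU+U\cdot\nabla U)=-\mu\curl\curl U+\nabla G,\qquad r:=\sum_i\alpha_ir_i .
\end{gathered}
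\end{equation}
The expansion rates $\Theta_i$ and the effective viscous flux $G$ are determined by
\begin{equation}\label{closure}
\nu_i\Theta_i-p_i(r_i)=G\quad(i=1,\dots,N),\qquad \sum_i\alpha_i\Theta_i=\dv U .
\end{equation}
The partial masses $\alpha_ir_i$ are conserved. For $N=2$ the first equation in \eqref{macro} is the relaxation law
\[
\partial_t\alpha_1+U\cdot\nabla\alpha_1
=\frac{\alpha_1\alpha_2}{\alpha_1\nu_2+\alpha_2\nu_1}
\bigl(p_1(r_1)-p_2(r_2)+(\nu_2-\nu_1)\dv U\bigr).
\]
We call \eqref{macro}--\eqref{closure} the (one-velocity, barotropic) Baer--Nunziato model.

In one space dimension the passage from \eqref{micro} to \eqref{macro} is well understood. Density oscillations were studied by Serre \cite{Serre}, and Amosov and Zlotnik \cite{AZ} gave error estimates. Bresch and Hillairet \cite{BH19} obtained the above relaxation law from a density-dependent viscosity. Bresch, Burtea and Lagouti\`ere \cite{BBL} treated two different pressure functions.

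Less is known in several dimensions. For a single fluid, Hillairet \cite{Hil} derived a kinetic equation for the Young measure of the density. Recent work on such effective equations is due to Tzavaras \cite{Tz} and, for a relaxed Korteweg model, to Rohde and Wendt \cite{RW}. The results closest to ours are those of Bresch and Huang \cite{BHu} and of Bresch and Hillairet \cite{BH15}. They obtain a multi-fluid system from one fluid with constant viscosities and oscillating density. Their argument is by compactness, within the class of local-in-time solutions of Desjardins \cite{Des}, and gives no rate. Weak-strong uniqueness for a viscous Baer--Nunziato system itself is studied by Chaudhuri, Pokorn\'y and Zatorska \cite{CPZ}. To our knowledge, the multi-dimensional derivation for fluids with different pressure functions and different viscosities has remained open.

We contribute three results. The first is an error estimate for all finite energy weak solutions of \eqref{micro}, valid on the whole life span of a smooth solution of \eqref{macro}. If $\mu_i=\mu$ for all $i$, it gives the rate $\varepsilon$ for any mixture of fineness $\varepsilon$. The second result provides solutions of \eqref{micro} on that life span. The third shows that for unequal shear viscosities no model in the variables $(\alpha_i,r_i,U)$ can be valid for all microstructures. The special role of a common shear modulus is known in linear elasticity from the work of Hill \cite{Hill}.

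Our tool is a relative energy inequality modeled on that of Chaudhuri, Rohde and Wendt \cite{CRW} for a relaxed Navier--Stokes--Korteweg system; see \cite{FJN} for the Navier--Stokes equations. Building on \cite{Fei,Cha}, they remove the non-monotone part of the pressure with the renormalized continuity equation. They then close the estimate through quadratic terms that couple the density to an order parameter. We use this mechanism in each phase. The volume fraction takes the role of the order parameter, and its coupling to $\chi_i$ is measured in $H^{-1}$.

The additional difficulty is that $\nabla u-\nabla U$ stays of order one, because each phase expands at its own rate. We therefore correct $U$ by a gradient field built from the indicators of the weak solution itself. Solution-dependent corrections of the test velocity were used by Fischer and Hensel \cite{FH} for incompressible two-phase flow, and $H^{-1}$ estimates for rough densities appear in \cite{DM}.

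Section~\ref{S2} contains the definition of weak solutions and the main results. Section~\ref{S3} derives the relative energy inequality. The three theorems are proved in Sections~\ref{S4}, \ref{S5} and~\ref{S6}, and Section~\ref{S7} contains some conclusions.

\section*{Notation}
Integrals without a domain are taken over $\Omega$, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. We set $\|f\|_{H^{-1}}^2:=\int f\,(1-\Delta)^{-1}f$. The operator $\Delta^{-1}$ acts on the mean-free part of its argument, and $\Q:=\nabla\Delta^{-1}\dv$ is bounded on $L^s$ for $1<s<\infty$. We write $(\nabla u)_{jk}=\partial_ku_j$. A \emph{partition} is a family of measurable $\chi_i\colon\Omega\to\{0,1\}$ with $\sum_i\chi_i=1$. The symbol $\lesssim$ hides a constant with the dependencies listed in the statement being proved.

\section{Main Results}\label{S2}

\subsection{Pressure Functions and Finite Energy Weak Solutions}
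We assume that $p_i\in C^1([0,\infty))\cap C^\infty((0,\infty))$, that $p_i(0)=0$, and that
\begin{equation}\label{press}
C^{-1}s^{\gamma_i}-C\le p_i(s)\le C(1+s^{\gamma_i})\qquad(s\ge0)
\end{equation}
for some $C>0$ and $\gamma_i>3/2$. No monotonicity is required. We put
\[
\gamma:=\min_i\gamma_i,\qquad W_i(s):=s\int_1^s\frac{p_i(y)}{y^2}\,dy .
\]
Then $sW_i'-W_i=p_i$, and $W_i(s)$ is comparable to $s^{\gamma_i}$ for large $s$.

\begin{definition}\label{def}
Let $\chi^0$ be a partition, let $\rho^0\ge0$, and let $\chi_i^0(\rho^0)^{\gamma_i}$ and $\rho^0|u^0|^2$ be integrable. A \emph{finite energy weak solution} of \eqref{micro} on $[0,T]$ is a triple $(\chi,\rho,u)$ with the following properties.
\begin{enumerate}
\item \textbf{Regularity.} Each $\chi(t)$ is a partition, $\rho\ge0$, and
\begin{gather*}
\chi_i,\rho\in C([0,T];L^1),\qquad \chi_i\rho^{\gamma_i},\ \rho|u|^2\in L^\infty(0,T;L^1),\\
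u\in L^2(0,T;H^1),\qquad \rho u\in C_{\rm w}([0,T];L^{2\gamma/(\gamma+1)}).
\end{gather*}
The initial values of $\chi,\rho,\rho u$ are $\chi^0,\rho^0,\rho^0u^0$.
\item \textbf{Renormalized mass balances.} For $b(s)=s$, and for every $b\in C^1([0,\infty))$ whose derivative has compact support, we have in the sense of distributions
\begin{equation}\label{renorm}
\partial_t\bigl(\chi_ib(\rho)\bigr)+\dv\bigl(\chi_ib(\rho)u\bigr)+\chi_i\bigl(\rho b'(\rho)-b(\rho)\bigr)\dv u=0 .
\end{equation}
\item \textbf{Momentum equation.} The last equation in \eqref{micro} holds in the sense of distributions.
\item \textbf{Energy inequality.} For almost all $\tau\in(0,T)$,
\begin{equation}\label{energy}
\Bigl[\int\tfrac12\rho|u|^2+W_\chi(\rho)\Bigr]_0^\tau+\int_0^\tau\!\!\int\Sv_\chi(\nabla u):\nabla u\le0 .
\end{equation}
\end{enumerate}
\end{definition}

The choice $b=1$ in \eqref{renorm} is the transport equation for $\chi_i$.

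\subsection{The Baer--Nunziato Limit}
Fix a smooth solution $(\alpha_i,r_i,U)$ of \eqref{macro}--\eqref{closure} on $[0,T]\times\Omega$ with $r_i>0$. Such solutions exist locally in time for smooth data, by the theory of hyperbolic-parabolic systems \cite{VH}. Let $\phi_i(y):=y^2$ for $|y|\le1$ and $\phi_i(y):=|y|^{\gamma_i}$ for $|y|>1$. We measure the error by
\[
\D(t):=\int\rho|u-U|^2+\sum_i\int\chi_i\,\phi_i(\rho-r_i)+\sum_i\|\chi_i-\alpha_i\|_{H^{-1}}^2 ,
\]
and we define the corrector
\begin{equation}\label{corr}
w:=\nabla\Delta^{-1}\sum_i(\chi_i-\alpha_i)\Theta_i .
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{press} and put $\delta_\mu:=\max_i|\mu_i-\mu|$. There are $\delta_0,K>0$, depending only on $N$, $p_i$, $\lambda_i$, $\mu$, a positive lower bound for the $\mu_i$, $T$ and the smooth solution, with the following property. Every finite energy weak solution on $[0,T']$, $T'\le T$, with $\D(0)\le\delta_0$ satisfies
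\begin{equation}\label{main}
\operatorname*{ess\,sup}_{(0,T')}\D+\int_0^{T'}\bigl(\|u-U\|_2^2+\|u-U-w\|_{H^1}^2\bigr)\,dt\le K\bigl(\D(0)+\delta_\mu^2\bigr).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
Let $\mu_i=\mu$ for all $i$.
\begin{enumerate}
\item Take $\rho^0=\sum_i\chi_i^0r_i(0)$ and $u^0=U(0)$. Then $\D(0)\to0$ whenever $\chi_i^0$ converges weakly-$*$ to $\alpha_i(0)$. By \eqref{main}, $u\to U$ strongly, and $(\chi,\rho)$ generates the Young measure $\sum_i\alpha_i\delta_{(e_i,r_i)}$.
\item Divide $\Omega$ into cubes $Z$ of side $\varepsilon$. Divide each $Z$ in any measurable way into $N$ pieces of volume $\int_Z\alpha_i(0)$. Poincar\'e's inequality on the cubes gives $\D(0)\lesssim\varepsilon^2$ for the data in item 1. The norms whose squares appear in \eqref{main} are then $O(\varepsilon)$.
\item The power of $\D(0)$ in \eqref{main} is optimal. Indeed, for constant $\alpha_i,r_i$ with equal pressures, $(\chi^0,r_{\chi^0},0)$ is a stationary solution and $\D(t)=\D(0)$.
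\end{enumerate}
\end{remark}

Theorem~\ref{T1} is proved in Section~\ref{S4}.

\subsection{Existence on the Life Span of the Limit}
The next result shows that solutions to which Theorem~\ref{T1} applies exist up to time $T$. It covers the data of Remark~\ref{rem} for all small $\varepsilon$.

\begin{theorem}\label{T2}
Assume \eqref{press}, let $\mu_i=\mu$ for all $i$, and let $L_0>0$. There are $\delta_1,K>0$, depending only on $L_0$ and the quantities in Theorem~\ref{T1}, with the following property. If
\[
\|u^0\|_{H^1}\le L_0,\qquad \D(0)+\|\rho^0-r_{\chi^0}(0)\|_\infty\le\delta_1,
\]
then \eqref{micro} has a finite energy weak solution on $[0,T]$ with $u\in L^\infty(0,T;H^1)$ and
\begin{equation}\label{unif}
\|\rho-r_\chi\|_{L^\infty((0,T)\times\Omega)}\le K\bigl(\|\rho^0-r_{\chi^0}(0)\|_\infty+\D(0)^{1/14}\bigr).
\end{equation}
\end{theorem}

Theorem~\ref{T2} is proved in Section~\ref{S5}.

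\subsection{Unequal Shear Viscosities}
If the $\mu_i$ differ, the right-hand side of \eqref{main} does not vanish in the limit. No other choice of macroscopic equations for $(\alpha_i,r_i,U)$ removes this defect.

\begin{theorem}\label{T3}
Let $N=2$ and $\mu_1\ne\mu_2$. There are constants $r_1,r_2>0$ and, for $k\in\{1,3\}$, sequences $(\chi^{n,k},\rho^{n,k},u^{n,k})$ of global finite energy weak solutions with
\[
\chi_1^{n,k}(0)\overset{*}{\rightharpoonup}\tfrac12,\qquad
\rho^{n,k}(0)=r_{\chi^{n,k}(0)},\qquad u^{n,k}(0)=\sin(2\pi x_1)\,e_2,
\]
such that, with $r=\frac12(r_1+r_2)$ and for all $t\geq 0$,
\[
\lim_{n\to\infty}\int u_2^{n,k}(t)\sin(2\pi x_1)=\tfrac12e^{-4\pi^2\mu^{(k)}t/r},\qquad
\mu^{(1)}=\frac{2\mu_1\mu_2}{\mu_1+\mu_2}<\frac{\mu_1+\mu_2}2=\mu^{(3)} .
\]
\end{theorem}

Theorem~\ref{T3} is proved in Section~\ref{S6}.

\section{The Relative Energy Inequality}\label{S3}

We fix a finite energy weak solution and first split the pressures. Let $\bar r:=\max_i\max r_i$. Choose $M\ge4\bar r+2$ such that $W_i(s)\ge4\bar rs$ for $s\ge M$ and all $i$. Take a smooth $\zeta\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,M]$ and $0$ on $[2M,\infty)$, and set
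\[
H_i:=\zeta s^2+(1-\zeta)W_i,\qquad Q_i:=W_i-H_i,\qquad h_i:=sH_i'-H_i,\qquad q_i:=p_i-h_i .
\]
Then $h_i(s)=s^2$ on $[0,M]$. The remainder $q_i=sQ_i'-Q_i$ is Lipschitz and vanishes on $[2M,\infty)$. For $0<y\le\bar r$ put
\[
H_i(s|y):=H_i(s)-2ys+y^2 .
\]
This equals $(s-y)^2$ for $s\le M$. For $s\ge M$ it is at least $\frac12H_i(s)$, and it is comparable to $s^{\gamma_i}$. Hence $H_i(s|y)$ is comparable to $\phi_i(s-y)$, and
\begin{equation}\label{Hbounds}
|q_i(s)-q_i(y)|^2+|h_i(s)-y^2-2y(s-y)|\lesssim H_i(s|y).
\end{equation}

Next we introduce the test velocity $V$. We write
\begin{gather*}
\beta_i:=\chi_i-\alpha_i,\qquad B^2:=\sum_i\|\beta_i\|_{H^{-1}}^2,\qquad
\Pi:=\sum_i\beta_i\Theta_i,\qquad m:=\int\Pi,\\
V:=U+w,\qquad v:=u-V,\qquad z:=u-U=v+w,\qquad a:=\partial_tU+U\cdot\nabla U .
\end{gather*}
By \eqref{closure} we have $\Pi=\Theta_\chi-\dv U$. Therefore
\begin{equation}\label{divV}
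\dv w=\Pi-m,\qquad \dv V=\Theta_\chi-m,\qquad \curl V=\curl U .
\end{equation}
The function $\Pi$ is bounded, and smooth functions act boundedly on $H^{-1}$ by multiplication. Thus
\begin{equation}\label{wbounds}
\|w\|_2+|m|\lesssim B\lesssim1,\qquad
\|w\|_\infty+\|\dv w\|_\infty+\|\nabla w\|_s\lesssim_s1\quad(s<\infty).
\end{equation}

Since $\chi$ is a partition, \eqref{divV} gives $\chi_i\dv u=\chi_i(\dv v+\Theta_i-m)$. We subtract the equation for $\alpha_i$ from \eqref{renorm} with $b=1$ and find
\begin{equation}\label{beta}
\partial_t\beta_i+\dv(\beta_iU)=\beta_i\Theta_i-\dv(\chi_iz)+\chi_i(\dv v-m).
\end{equation}
Multiplying by $\Theta_i$, summing over $i$ and applying $\nabla\Delta^{-1}$ yields
\begin{equation}\label{wt}
\partial_tw=-\Q(\Pi U)-\Q(\Theta_\chi z)+\nabla\Delta^{-1}\sum_i\Bigl(\beta_i\Lambda_i+\chi_iz\cdot\nabla\Theta_i+\chi_i\Theta_i(\dv v-m)\Bigr),
\end{equation}
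where $\Lambda_i:=\partial_t\Theta_i+U\cdot\nabla\Theta_i+\Theta_i^2$ is smooth. In particular $\partial_tw\in L^2_tL^6$. Together with \eqref{wbounds}, this shows that $w$ is continuous in time with values in $L^\infty$.

We define the relative energy by
\begin{equation}\label{Erel}
\E:=\int\tfrac12\rho|v|^2+\sum_i\int\chi_iH_i(\rho|r_i)+\tfrac12B^2=I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&:=\int\tfrac12\rho|u|^2+H_\chi(\rho),& I_2&:=\int\tfrac12\rho|V|^2-\rho u\cdot V,\\
I_3&:=\sum_i\int\chi_i(r_i^2-2r_i\rho),& I_4&:=\tfrac12B^2 .
\end{align*}

For $I_1$, we use \eqref{renorm} with $b=Q_i(\cdot+\kappa)$ and let $\kappa\searrow0$. Since $Q_i$ and $sQ_i'$ are bounded, dominated convergence gives $[\int Q_\chi(\rho)]_0^\tau=-\int_0^\tau\!\int q_\chi(\rho)\dv u$. Subtracting this from \eqref{energy}, we obtain
\begin{equation}\label{I1}
[I_1]_0^\tau+\int_0^\tau\!\!\int\Sv_\chi(\nabla u):\nabla u\le\int_0^\tau\!\!\int q_\chi(\rho)\dv u .
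\end{equation}

For $I_2$, we test the momentum equation with $V$ and the continuity equation with $\frac12|V|^2$. This is justified by mollifying $V$ in space and time. Indeed, $\gamma>3/2$ implies $\rho u\in L^2_tL^{6/5}$ and $\rho|u|^2\in L^1_tL^{s}$ for some $s>1$. These bounds match $\partial_tV\in L^2_tL^6$ and $\nabla V\in L^\infty_tL^{s'}$. The pressure is integrable and is paired with the bounded function $\dv V$. The result is
\begin{equation}\label{I2}
[I_2]_0^\tau=\int_0^\tau\!\!\int\Bigl(-\rho v\cdot(\partial_tV+u\cdot\nabla V)-p_\chi(\rho)\dv V+\Sv_\chi(\nabla u):\nabla V\Bigr).
\end{equation}
The viscous terms in \eqref{I1} and \eqref{I2} combine to
\[
\Sv_\chi(\nabla u):\nabla v=\Sv_\chi(\nabla v):\nabla v+\Sv_\chi(\nabla V):\nabla v .
\]
On the torus we have
\begin{equation}\label{korn}
2\int\Dv(\nabla f):\nabla f'=\int\Bigl(\curl f\cdot\curl f'+\tfrac43\dv f\,\dv f'\Bigr),\qquad f,f'\in H^1 .
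\end{equation}
By \eqref{closure} and \eqref{divV}, $\nu_\chi\dv V=G+p_\chi(r_\chi)-m\nu_\chi$. Using \eqref{korn} and the momentum equation in \eqref{macro}, we conclude that
\begin{equation}\label{visc}
\int\Sv_\chi(\nabla V):\nabla v=\int\Bigl(-ra\cdot v+\bigl(p_\chi(r_\chi)-m\nu_\chi\bigr)\dv v+2(\mu_\chi-\mu)\Dv(\nabla V):\nabla v\Bigr).
\end{equation}
This identity is the purpose of the corrector: the oscillating part of the stress of $V$ cancels the oscillating pressure $p_\chi(r_\chi)$.

For $I_3$, we test \eqref{renorm} for $b=1$ with $r_i^2$, and for $b(s)=s$ with $-2r_i$. Since $\partial_tr_i+u\cdot\nabla r_i=-r_i\Theta_i+z\cdot\nabla r_i$, this gives
\begin{equation}\label{I3}
[I_3]_0^\tau=\int_0^\tau\!\!\int\Bigl(2r_\chi(\rho-r_\chi)\Theta_\chi+r_\chi^2\dv u-2\sum_i\chi_i(\rho-r_i)\,z\cdot\nabla r_i\Bigr).
\end{equation}

For $I_4$, note that $\partial_t\beta_i\in L^2_tH^{-1}$. Hence $\frac{d}{dt}I_4=\sum_i\langle\partial_t\beta_i,\varphi_i\rangle$ with $\varphi_i:=(1-\Delta)^{-1}\beta_i$, and we insert \eqref{beta}.

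We now add the four contributions. In doing so we use
\[
\dv u=\dv v+\dv V,\qquad \Theta_\chi=\dv V+m,\qquad p_\chi(r_\chi)=r_\chi^2+q_\chi(r_\chi).
\]
This proves the following statement.

\begin{proposition}[Relative energy inequality]\label{REI}
For almost all $\tau$,
\[
[\E]_0^\tau+\int_0^\tau\!\!\int\Sv_\chi(\nabla v):\nabla v\le\int_0^\tau\sum_{j=1}^5\R^j\,dt,
\]
where
\begin{align*}
\R^1&:=-\int\rho v\cdot(\partial_tV+u\cdot\nabla V-a),\\
\R^2&:=\int(r-\rho)\,a\cdot v-2\sum_i\int\chi_i(\rho-r_i)\,z\cdot\nabla r_i,\\
\R^3&:=\int\bigl(q_\chi(\rho)-q_\chi(r_\chi)\bigr)\dv v-\int\bigl(h_\chi(\rho)-r_\chi^2-2r_\chi(\rho-r_\chi)\bigr)\dv V,\\
\R^4&:=m\int\bigl(\nu_\chi\dv v+2r_\chi(\rho-r_\chi)\bigr)-2\int(\mu_\chi-\mu)\Dv(\nabla V):\nabla v,\\
\R^5&:=\sum_i\int\beta_i\bigl(U\cdot\nabla\varphi_i+\Theta_i\varphi_i\bigr)+\sum_i\int\chi_i\bigl(z\cdot\nabla\varphi_i+(\dv v-m)\varphi_i\bigr).
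\end{align*}
\end{proposition}

\section{The Baer--Nunziato Limit}\label{S4}

The critical remainder is $\R^1$. It contains $\partial_tw$ and $U\cdot\nabla w$, each of which is in general of order one. Their sum is small by the following lemma.

\begin{lemma}\label{acc}
We have $\partial_tV+u\cdot\nabla V-a=v\cdot\nabla V+A_1+A_2$ with
\[
\|A_1\|_6\lesssim\|v\|_{H^1},\qquad\|A_2\|_{6/5}\lesssim B,\qquad\|A_2\|_6\lesssim1 .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $z\cdot\nabla V+\partial_tw+U\cdot\nabla w$. We insert \eqref{wt}, $z=v+w$ and $\Pi=\dv w+m$. This gives the decomposition with
\begin{align*}
A_1&:=-\Q(\Theta_\chi v)+\nabla\Delta^{-1}\sum_i\chi_i\bigl(v\cdot\nabla\Theta_i+\Theta_i\dv v\bigr),\\
A_2&:=\mathcal C+w\cdot\nabla V-m\Q U-\Q(\Theta_\chi w)+\nabla\Delta^{-1}\sum_i\bigl(\beta_i\Lambda_i+\chi_iw\cdot\nabla\Theta_i-m\chi_i\Theta_i\bigr),
\end{align*}
where $\mathcal C:=U\cdot\nabla w-\Q(U\dv w)$. The bound for $A_1$ follows from $H^1\subset L^6$.

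The fields $U\dv w$ and $U\cdot\nabla w+w\dv U-w\cdot\nabla U$ have the same divergence, so they have the same image under $\Q$. Since $w$ is a gradient, we also have $U\cdot\nabla w=\nabla(U\cdot w)-(\nabla U)^Tw$. Therefore
\[
\mathcal C=-(\mathrm{Id}-\Q)\bigl((\nabla U)^Tw\bigr)-\Q\bigl(w\dv U-w\cdot\nabla U\bigr),
\]
and $\|\mathcal C\|_2\lesssim\|w\|_2\lesssim B$. Moreover,
\[
\|w\cdot\nabla V\|_{6/5}\le\|w\|_2\|\nabla V\|_3\lesssim B,\qquad
\|\nabla\Delta^{-1}(\beta_i\Lambda_i)\|_2\lesssim\|\beta_i\|_{H^{-1}} .
\]
The other terms of $A_2$ are bounded in $L^2$ by a multiple of $\|w\|_2+|m|$. Finally, every term of $A_2$ is bounded in $L^6$ by \eqref{wbounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $\delta_0\le1$ so small that $\D(0)\le\delta_0$ implies $\int\rho^0\ge\frac12\min_i\min r_i$. The initial energy is then bounded, so \eqref{energy} and \eqref{wbounds} give $\|\rho\|_\gamma+\E\lesssim1$.

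Let $\Omega^+:=\{\rho>M\}$ and $\Omega^-:=\{\rho\le M\}$. From the properties of $H_i$ and from $\E\lesssim1$ we get
\begin{equation}\label{coer}
\int_{\Omega^-}|\rho-r_\chi|^2+\int_{\Omega^+}\rho^{3/2}\lesssim\E,\qquad
\|\rho-r_\chi\|_{6/5}+\|\rho1_{\Omega^+}\|_{3/2}\lesssim\E^{1/2}.
\end{equation}
We also have
\[
\int\rho|w|^2\le M\|w\|_2^2+\|w\|_\infty^2\int_{\Omega^+}\rho\lesssim B^2+\sum_i\int\chi_iH_i(\rho|r_i).
\]
Hence $\E$ and $\D$ are comparable.

Let $\bar v:=\int v$. Then $|\bar v|\int\rho\le\int\rho|v|+\|\rho\|_{6/5}\|v-\bar v\|_6$. Together with conservation of mass and \eqref{korn}, this yields
\begin{equation}\label{poinc}
\|v\|_{H^1}^2\lesssim\E+\|\nabla v\|_2^2\lesssim\E+\int\Sv_\chi(\nabla v):\nabla v .
\end{equation}

We estimate the remainders in turn. For $\R^1$, define $s<\infty$ by $\frac1s=\frac13-\frac1{2\gamma}$, which is possible because $\gamma>3/2$. H\"older's inequality, Lemma~\ref{acc} and \eqref{coer} give
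\begin{align*}
\int\rho|v|^2|\nabla V|&\le\|\sqrt\rho\,v\|_2\|\sqrt\rho\|_{2\gamma}\|v\|_6\|\nabla V\|_s\lesssim\E^{1/2}\|v\|_{H^1},\\
\int\rho|v||A_1|&\le\|\sqrt\rho\,v\|_2\|\sqrt\rho\|_3\|A_1\|_6\lesssim\E^{1/2}\|v\|_{H^1},\\
\int\rho|v||A_2|&\le\|v\|_6\bigl(M\|A_2\|_{6/5}+\|\rho1_{\Omega^+}\|_{3/2}\|A_2\|_6\bigr)\lesssim\E^{1/2}\|v\|_{H^1}.
\end{align*}
For $\R^2$, we write $r-\rho=-\sum_i\beta_ir_i+(r_\chi-\rho)$ and $z=v+w$. Then
\[
|\R^2|\lesssim\bigl(B+\|\rho-r_\chi\|_{6/5}\bigr)\|v\|_{H^1}+\|\rho-r_\chi\|_{L^2(\Omega^-)}\|w\|_2+\|w\|_\infty\int_{\Omega^+}\rho
\lesssim\E^{1/2}\|v\|_{H^1}+\E .
\]
By \eqref{Hbounds}, \eqref{wbounds} and \eqref{coer},
\[
|\R^3|+|\R^4|\lesssim(\E^{1/2}+\delta_\mu)\|v\|_{H^1}+\E .
\]
For $\R^5$, we use $\beta_i=\varphi_i-\Delta\varphi_i$ and integrate by parts:
\[
\int\beta_i\,U\cdot\nabla\varphi_i=\int\nabla U:(\nabla\varphi_i\otimes\nabla\varphi_i)-\tfrac12\int\bigl(\varphi_i^2+|\nabla\varphi_i|^2\bigr)\dv U .
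\]
Since $\|\varphi_i\|_{H^1}\le B$, it follows that $|\R^5|\lesssim B^2+B\|v\|_{H^1}$.

Proposition~\ref{REI}, \eqref{poinc} and Young's inequality now imply
\[
\E(\tau)+\int_0^\tau\|v\|_{H^1}^2\,dt\lesssim\E(0)+\delta_\mu^2+\int_0^\tau\E\,dt
\]
for almost all $\tau$. Gronwall's lemma and $\|u-U\|_2\lesssim\|v\|_2+B$ give \eqref{main}.
\end{proof}

\section{Existence on the Life Span of the Limit}\label{S5}

In this section $\mu_i=\mu$ for all $i$. We denote the microscopic effective viscous flux by
\[
g:=\nu_\chi\dv u-p_\chi(\rho).
\]
We first need local solutions whose life span does not depend on the microstructure. The estimates are those of Hoff \cite{Hoff} and Desjardins \cite{Des}. We check that they persist for a transported bulk viscosity and a transported pressure function.

\begin{lemma}\label{local}
Let $L\ge2$. There are $T_*\in(0,1]$ and $K_*>0$, depending only on $L$, $N$, $p_i$, $\lambda_i$ and $\mu$, with the following property. Let $\chi^0$ be a partition, $L^{-1}\le\rho^0\le L$ and $\|u^0\|_{H^1}\le L$. Then there is a finite energy weak solution on $[0,T_*]$ with $(2L)^{-1}\le\rho\le2L$ and $u\in C([0,T_*];L^2)$. It satisfies \eqref{energy} at every time, and
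\begin{equation}\label{locb}
\sup_{[0,T_*]}\|u\|_{H^1}+\int_0^{T_*}\bigl(\|g\|_{W^{1,4}}+\|u\|_{W^{1,4}}\bigr)^{9/8}dt\le K_* .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Estimates for smooth solutions.}
We mollify the data, so that $\chi$ takes values in the simplex $\{\chi_i\ge0,\ \sum_i\chi_i=1\}$. Then \eqref{micro} has a local smooth solution \cite{VH}, which satisfies \eqref{energy} with equality. We work on a subinterval of $[0,T_*]$, starting at $0$, on which this solution exists and $(2L)^{-1}\le\rho\le2L$.

Write $\dot f:=\partial_tf+u\cdot\nabla f$, and put $A:=\nabla u$, $P:=p_\chi(\rho)$ and $\mathbb T:=\Sv_\chi(A)-P\,\mathrm{Id}$. Then $\dot\chi=0$, $|\dot P|\lesssim|A|$, $\dot A=\nabla\dot u-A^2$, and
\[
\rho\dot u=\dv\mathbb T=-\mu\curl\curl u+\nabla g .
\]
The Helmholtz decomposition and $\dv u=(g+P)/\nu_\chi$ give, for $1<s<\infty$,
\begin{equation}\label{ell}
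\|\nabla g\|_s+\|\nabla\curl u\|_s\lesssim_s\|\dot u\|_s,\qquad\|A\|_6\lesssim1+\|A\|_2+\|\dot u\|_2 .
\end{equation}
Testing with $\dot u$ yields $\int\rho|\dot u|^2=-\int\mathbb T:(\dot A+A^2)$, and hence
\[
\frac{d}{dt}\int\Bigl(\tfrac12\Sv_\chi(A):A-P\dv u\Bigr)+\int\rho|\dot u|^2\lesssim\int(1+|A|)^3\lesssim1+\|A\|_2^{3/2}\|A\|_6^{3/2}.
\]
By \eqref{ell}, the right-hand side is at most $\frac12\int\rho|\dot u|^2+C(1+\|A\|_2^6)$. For small $T_*$ we conclude that $u$ is bounded in $L^\infty_tH^1$ and $\dot u$ in $L^2_tL^2$.

Next we apply $f\mapsto\partial_tf+\dv(fu)$ to each component of the momentum equation:
\[
\rho\ddot u=\dv\bigl(\dot{\mathbb T}+\mathbb T\dv u-\mathbb TA^T\bigr)=\dv\bigl(\Sv_\chi(\nabla\dot u)+\mathbb F\bigr),\qquad|\mathbb F|\lesssim(1+|A|)^2 .
\]
Testing with $\dot u$ gives
\[
\frac d{dt}\int\rho|\dot u|^2+\mu\|\nabla\dot u\|_2^2\lesssim(1+\|A\|_2)(1+\|A\|_6)^3\lesssim(1+\|\dot u\|_2)^3 .
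\]
We multiply by $t$ and use Gronwall's lemma with the integrable coefficient $1+\|\dot u\|_2$. This bounds $\sqrt t\,\dot u$ in $L^\infty_tL^2\cap L^2_tH^1$. Now put
\[
k:=1+\|g\|_{W^{1,4}}+\|\curl u\|_{W^{1,4}}\lesssim1+\|\dot u\|_2^{1/4}\|\dot u\|_6^{3/4}.
\]
Then $t^{3/8}k$ is bounded in $L^2_t$, so $k$ is bounded in $L^{9/8}_t$ by H\"older's inequality. Moreover,
\[
\|u\|_{W^{1,4}}+\|\dv u\|_\infty+\|\curl u\|_\infty\lesssim k .
\]
This proves \eqref{locb} and $\int\|\dv u\|_\infty\,dt\lesssim T_*^{1/9}$. After decreasing $T_*$, the density bounds improve to $\frac2{3L}\le\rho\le\frac{3L}2$.

The smooth solution therefore reaches $T_*$, unless it loses regularity earlier. To exclude this, let $Y:=e+\|\nabla\rho\|_4+\|\nabla\chi\|_4$. Then $\|\nabla^2u\|_4\lesssim kY$. The logarithmic inequality of Beale, Kato and Majda (see \cite{HLX} for this argument) gives $\|\nabla u\|_\infty\lesssim k\log(kY)$. The transport equations then yield $Y'\lesssim kY\log(kY)$, so $Y$ stays bounded. Away from $t=0$ we have $k\in L^{8/3}_t$, and thus $\nabla u\in L^2_tL^\infty$. The usual higher-order energy estimates now continue the solution.

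\emph{Step 2: Removal of the mollification.}
Let $(\chi^n,\rho^n,u^n)$ be the smooth solutions. Since $\partial_tu^n$ is bounded in $L^2_tL^{3/2}$, a subsequence satisfies
\[
u^n\to u\ \text{ in }C([0,T_*];L^2),\qquad \rho^n\to\rho\ \text{ in }C([0,T_*];H^{-1}).
\]
The limit has $u\in L^\infty_tH^1$ and $\dv u\in L^1_tL^\infty$. By DiPerna and Lions \cite{DL}, bounded solutions of the transport and continuity equations with this velocity exist, are unique, are renormalized, and are continuous in time with values in $L^1$.

Let $\chi$ solve the transport equation with datum $\chi^0$. It is a partition by renormalization. Both $\rho\chi_i$ and the weak limit of $\rho^n\chi_i^n$ solve the continuity equation with datum $\rho^0\chi_i^0$, so they coincide. It follows that
\[
\iint\rho^n|\chi_i^n-\chi_i|=\iint\Bigl(\rho^n\chi_i^n(1-\chi_i)+\rho^n(1-\chi_i^n)\chi_i\Bigr)\to0,
\]
and $\chi^n\to\chi$ strongly.

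The fluxes $g^n$ are bounded in $L^2_tH^1$, so $(\rho^n-\rho)g^n\rightharpoonup0$. Denote weak limits by a bar. The renormalized equations for $\rho^n\log\rho^n$ and $\rho\log\rho$ give
\[
\int\bigl(\overline{\rho\log\rho}-\rho\log\rho\bigr)(\tau)
=-\int_0^\tau\!\!\int\nu_\chi^{-1}\,\overline{(\rho^n-\rho)\bigl(p_\chi(\rho^n)-p_\chi(\rho)\bigr)}
\lesssim\int_0^\tau\!\!\int\overline{|\rho^n-\rho|^2}.
\]
As $s\log s$ is uniformly convex on $[(2L)^{-1},2L]$, Gronwall's lemma shows that $\rho^n\to\rho$ strongly. We can now pass to the limit in \eqref{renorm}, the momentum equation, \eqref{energy} and \eqref{locb}. The energy of the limit is continuous in time, so \eqref{energy} holds at every time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $L\ge\max\{2,L_0\}$ such that $2/L\le r_i\le L/2$ and $\|V\|_{H^1}\le L-1$. By \eqref{wbounds}, this choice is independent of $\chi$. Let $\delta_1\le\min\{\delta_0,1/L\}$.

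Suppose that a solution has been constructed on $[0,t_j]$ by joining $j\geq 0$ solutions from Lemma~\ref{local}, with $t_j\ge jT_*/2$ and
\begin{equation}\label{restart}
L^{-1}\le\rho(t_j)\le L,\qquad\|u(t_j)\|_{H^1}\le L .
\end{equation}
This holds for $j=0$ and $t_0=0$. Lemma~\ref{local} extends the solution to $T':=\min\{t_j+T_*,T\}$. The energy inequalities add up, so the extension is a finite energy weak solution and Theorem~\ref{T1} applies. There are at most $2T/T_*+1$ pieces. Hence $g-G$ and $z$ are bounded in $L^1(0,T';W^{1,4})$, uniformly in $j$.

By \eqref{closure} and \eqref{divV},
\begin{equation}\label{gG}
g-G+p_\chi(\rho)-p_\chi(r_\chi)=\nu_\chi(\dv u-\Theta_\chi)=\nu_\chi(\dv v-m).
\end{equation}
Since $\rho\le2L$, the estimate \eqref{main} shows that $g-G$ and $z$ are $O(\D(0)^{1/2})$ in $L^2(0,T';L^2)$. The interpolation inequality $\|f\|_\infty\lesssim\|f\|_2^{1/7}\|f\|_{W^{1,4}}^{6/7}$ then gives
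\[
\int_0^{T'}\bigl(\|g-G\|_\infty+\|z\|_\infty\bigr)\,dt\lesssim\D(0)^{1/14}.
\]
The function $y:=\rho-r_\chi$ satisfies
\[
\partial_ty+u\cdot\nabla y=-y\,\Theta_\chi-\rho(\dv u-\Theta_\chi)-\sum_i\chi_i\,z\cdot\nabla r_i .
\]
By \eqref{gG}, the right-hand side is bounded by a multiple of $|y|+|g-G|+|z|$. The $L^\infty$ estimate for the transport equation and Gronwall's lemma give \eqref{unif} on $[0,T']$, with $K$ independent of $j$.

If $T'=T$, the proof is finished. Otherwise, for $\delta_1$ small and independent of $j$, we have $|y|\le1/L$ and $\int_0^{T'}\|v\|_{H^1}^2\,dt<T_*/2$. Hence there is $t_{j+1}\in[t_j+T_*/2,t_j+T_*]$ with $\|v(t_{j+1})\|_{H^1}\le1$, and \eqref{restart} holds at $t_{j+1}$. We reach $T$ after finitely many steps.
\end{proof}

\section{Unequal Shear Viscosities}\label{S6}

We compare the same shear flow in two laminates with different orientations.

\begin{proof}[Proof of Theorem~\ref{T3}]
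By \eqref{press} and the intermediate value theorem, there are $r_1,r_2>0$ with $p_1(r_1)=p_2(r_2)$. For $n\ge2$ and $k\in\{1,3\}$, let $\chi_1$ be the indicator of the set where the fractional part of $nx_k$ is less than $\frac12$. Put $\chi_2:=1-\chi_1$ and $\rho:=r_\chi$. Let $f_n$ be the variational solution of
\begin{equation}\label{heat}
\rho\,\partial_tf_n=\dv(\mu_\chi\nabla f_n),\qquad f_n(0)=\sin(2\pi x_1).
\end{equation}
None of these functions depends on $x_2$. For $u:=f_ne_2$, the divergence and all convective terms therefore vanish. The pressure is constant, and $\dv\Sv_\chi(\nabla u)=\dv(\mu_\chi\nabla f_n)e_2$. Thus $(\chi,\rho,u)$ is a global finite energy weak solution.

Testing \eqref{heat} with $\partial_tf_n$ bounds $f_n$ in $L^\infty_tH^1\cap H^1_tL^2$. Along a subsequence, $f_n\to f$ in $C([0,T];L^2)$ for every $T$. Let $F(t):=\int f\sin(2\pi x_1)$.

If $k=3$, then $\mu_\chi$ does not depend on $x_1$, and
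\[
\frac d{dt}\int\rho f_n\sin(2\pi x_1)=-4\pi^2\int\mu_\chi f_n\sin(2\pi x_1).
\]
If $k=1$, we test \eqref{heat} with
\[
\psi_n(x_1):=2\pi\mu^{(1)}\int_0^{x_1}\frac{\cos(2\pi s)}{\mu_\chi(s)}\,ds .
\]
This function is periodic, because $1/\mu_\chi$ has period $1/n$ with $n\ge2$. It converges uniformly to $\sin(2\pi x_1)$, and
\[
\frac d{dt}\int\rho f_n\psi_n=-4\pi^2\mu^{(1)}\int f_n\sin(2\pi x_1).
\]
Now $\rho\rightharpoonup r$ and $\mu_\chi\rightharpoonup\mu^{(3)}$. In both cases we obtain $rF'=-4\pi^2\mu^{(k)}F$ with $F(0)=\frac12$. This determines $F$, so the limit does not depend on the subsequence.
\end{proof}

\section{Conclusions}\label{S7}

We derived the one-velocity Baer--Nunziato model from immiscible compressible viscous fluids in three dimensions, with a linear error estimate. The pressure functions and the bulk viscosities may differ between the phases, and the pressures need not be monotone. For two phases, Theorems~\ref{T1}--\ref{T3} show that a limit valid for all microstructures exists exactly when the shear viscosities agree.

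Our results are restricted to periodic boundary conditions and to the life span of a smooth macroscopic solution. A no-slip wall would require a boundary layer in the corrector \eqref{corr}. Surface tension, heat conduction and phase change are not included. For unequal shear viscosities, we only show that the Baer--Nunziato model is accurate up to an error of order $\delta_\mu$. An exact limit in that case must involve the geometry of the microstructure, and we leave its derivation open.

\begin{thebibliography}{99}\small
\bibitem{AZ} A.~A. Amosov, A.~A. Zlotnik, On the error of quasi-averaging of the equations of motion of a viscous barotropic medium with rapidly oscillating data, \emph{Comput. Math. Math. Phys.} 36 (1996).
\bibitem{BN} M.~R. Baer, J.~W. Nunziato, A two-phase mixture theory for the deflagration-to-detonation transition (DDT) in reactive granular materials, \emph{Int. J. Multiphase Flow} 12 (1986).
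\bibitem{BBL} D. Bresch, C. Burtea, F. Lagouti\`ere, Mathematical justification of a compressible bi-fluid system with different pressure laws: a continuous approach, \emph{Appl. Anal.} 101 (2022).
\bibitem{BH15} D. Bresch, M. Hillairet, Note on the derivation of multi-component flow systems, \emph{Proc. Amer. Math. Soc.} 143 (2015).
\bibitem{BH19} D. Bresch, M. Hillairet, A compressible multifluid system with new physical relaxation terms, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem{BHu} D. Bresch, X. Huang, A multi-fluid compressible system as the limit of weak solutions of the isentropic compressible Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 201 (2011).
\bibitem{Cha} N. Chaudhuri, On weak-strong uniqueness for compressible Navier--Stokes system with general pressure laws, \emph{Nonlinear Anal. Real World Appl.} 49 (2019).
\bibitem{CPZ} N. Chaudhuri, M. Pokorn\'y, E. Zatorska, Dissipative measure-valued solutions and weak--strong uniqueness for a viscous Baer--Nunziato system with pressure relaxation, arXiv:2608.13348.
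\bibitem{CRW} N. Chaudhuri, C. Rohde, F. Wendt, Weak-strong uniqueness and relaxation limit for a Navier--Stokes--Korteweg model, arXiv:2512.09719.
\bibitem{DM} R. Danchin, P.~B. Mucha, Compressible Navier--Stokes equations with ripped density, arXiv:1903.09396.
\bibitem{Des} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{DL} R.~J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{Fei} E. Feireisl, On weak--strong uniqueness for the compressible Navier--Stokes system with non-monotone pressure law, \emph{Comm. Partial Differential Equations} 44 (2019).
\bibitem{FJN} E. Feireisl, B.~J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012).
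\bibitem{FH} J. Fischer, S. Hensel, Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension, \emph{Arch. Ration. Mech. Anal.} 236 (2020).
\bibitem{Hill} R. Hill, Elastic properties of reinforced solids: some theoretical principles, \emph{J. Mech. Phys. Solids} 11 (1963).
\bibitem{Hil} M. Hillairet, Propagation of density-oscillations in solutions to the barotropic compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 9 (2007).
\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).
\bibitem{HLX} X. Huang, J. Li, Z. Xin, Serrin-type criterion for the three-dimensional viscous compressible flows, \emph{SIAM J. Math. Anal.} 43 (2011).
\bibitem{RW} C. Rohde, F. Wendt, Effective equations for a compressible liquid-vapor flow model with highly oscillating initial density, arXiv:2512.15535.
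\bibitem{Serre} D. Serre, Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible, \emph{Phys. D} 48 (1991).
\bibitem{Tz} A.~E. Tzavaras, Derivation of effective kinetic equations describing oscillations in viscoelasticity and in compressible Navier--Stokes, arXiv:2604.13330.
\bibitem{VH} A.~I. Vol'pert, S.~I. Hudjaev, On the Cauchy problem for composite systems of nonlinear differential equations, \emph{Math. USSR-Sb.} 16 (1972).
\end{thebibliography}

\end{document}
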